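\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\CPb{\overline{\mathbf{CP}}{}^{2}}
\def\CPC{\mathbf{CP}{}^{2}\#\,3\overline{\mathbf{CP}}{}^{2}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\SW{\mathrm{SW}}
\def\Sc{\mathrm{Sc}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Reverse engineering without cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Fintushel, Park, and Stern that surgeries on a suitable nullhomologous torus yield infinitely many distinct smooth $4$-manifolds. The gluing theory on which it has depended is replaced by one homotopy of boundary conditions on a compact manifold. As an application, we give a short construction of infinitely many minimal $4$-manifolds homeomorphic to $\CPC$.
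\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Fintushel, Park, and Stern \cite{FPS}. That theorem says that if $0$-surgery on a nullhomologous torus has nontrivial Seiberg-Witten invariant, then the $1/n$-surgeries realize infinitely many diffeomorphism types. It is the last step of their reverse engineering procedure and is still used in that role; see for example \cite{Pen}.

The proof in \cite{FPS} is a short deduction from the product formula of Morgan, Mrowka, and Szab\'o \cite{MMS}, and the difficulty lies in that formula. Its proofs use moduli spaces with cylindrical ends and a nonlinear gluing theorem, or else the Floer homology of $T^3$ \cite{KM2}. They must also deal with the flat connection on $T^3$ that has harmonic spinors. We use none of this. Beyond the basic theory on closed manifolds, our analytic input is the linear theory of elliptic boundary problems.

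The proof has three steps. First we switch off the quadratic term of the equations near the torus. Next we cut along $T^3$ and replace the condition that boundary values $\phi,\phi'$ agree by
\[ \phi-\phi'=\tau\,\sigma(\phi+\phi'),\qquad 0\le\tau\le1, \]
where $\sigma$ is the sign of the boundary operator. For every $\tau$ the boundary terms in the energy identity have a favorable sign, so the count of solutions is constant. At $\tau=1$ the two sides separate, and $T^2\times D^2$ contributes only flat connections. Finally, the count becomes the intersection number of a fixed $1$-cycle with a $2$-torus, which is linear in the surgery slope.

This last picture is due to \cite{MMS}; what is new is the way we reach it. Homotopies of transmission conditions appear in the work of Vishik \cite{V} and Br\"uning and Lesch \cite{BL} on spectral invariants. The closest use in gauge theory is Manolescu's gluing theorem \cite{M}, where mixed boundary conditions are combined with finite dimensional approximation and Conley indices. Cutting off the quadratic term is a device of Bauer \cite{Ba}, and our gauge is Khandhawit's \cite{Kh}.

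In \S2 we state the theorem and reduce it to linearity in the slope, which we prove in \S3. In \S4 we recover the principal application of \cite{FPS}, an infinite family of minimal exotic $\CPC$'s. The first exotic examples are due to Akhmedov and Park \cite{AP} and Baldridge and Kirk \cite{BK}. We use the building blocks of \cite{AP} (cf.\ \cite{ABP} and the cyclic decompositions of \cite{FS}), and we do not claim that our family is the one in \cite{FPS}.

\section{Surgery on nullhomologous tori}

Manifolds are smooth, connected, and oriented. If $E$ is compact with $\partial E=T^3$ and $\gamma\in H_1(T^3;\Z)$ is primitive, let $E(\gamma)=E\cup(T^2\times D^2)$, where $\partial D^2$ is attached along $\gamma$.

Let $\Lambda$ be a framed torus in a closed $4$-manifold $X$, with exterior $E$ and meridian $\mu$. Let $\lambda$ be the pushoff of an essential simple loop on $\Lambda$. Put
\[ X_0=E(\lambda),\qquad X_n=E(\mu+n\lambda)\quad(n\ge1), \]
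and let $\Lambda_0\subset X_0$ be the core torus. Write $\SW'(k)$ for the sum of the Seiberg-Witten invariants of the $spin^c$ structures with $c_1$ dual to $k$. As in \cite{FPS}, it is understood that $b^+(X)\ge1$, so that the invariants of $X$ are defined.

\begin{thm}[{\cite[Theorem 1]{FPS}}]\label{main}
Suppose that $\Lambda$ is nullhomologous in $X$, that $\lambda$ is nullhomologous in $E$, and that $\sum_i\SW'_{X_0}(k_0+2i[\Lambda_0])\ne0$ for some $k_0$. Then infinitely many of the $X_n$ are pairwise nondiffeomorphic. In fact, each diffeomorphism type occurs only finitely often.
\end{thm}

We fix some conventions. The curvature of a $spin^c$ connection is regarded as a real $2$-form, with $F_{A+ia}=F_A+da$. The self-dual form $q(\psi)$ is normalized by
\[ \la D_A^*D_A\psi,\psi\ra=\la\nabla_A^*\nabla_A\psi,\psi\ra+\tfrac14\Sc\,|\psi|^2+\la F_A^+,q(\psi)\ra , \]
so $|q(\psi)|$ is a positive multiple of $|\psi|^2$. The equations are $D_A\psi=0$ and $F_A^+=q(\psi)+\eta$. If the moduli space has dimension $d$, the invariant is the value on it of $U^{d/2}$, where $U$ is the class of the base point bundle. It is zero if $d$ is odd or negative. When $b^+=1$, a closed form $\omega$ with $\int\omega\wedge\omega>0$ selects the chamber of $\eta=r\omega^+$, $r\gg0$, and $-\omega$ selects the other chamber.

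We use the adjunction inequality in the following form \cite{KM1}. If the unperturbed equations for $\ft$ have a solution for every metric, then $|c_1(\ft)\cdot\Sigma|\le2g-2$ for each embedded surface $\Sigma$ of genus $g\ge1$ and square $0$.

Now let $E$ be any compact $4$-manifold with boundary $T^3$. Suppose that $\omega$ is a closed $2$-form supported in its interior, with $\int\omega\wedge\omega>0$. Let $\fs$ be a $spin^c$ structure on $E$ whose $c_1$ vanishes on $T^3$. By Mayer-Vietoris, the extensions of $\fs$ over $E(\gamma)$ form one orbit under the dual of the core torus, and they are indexed by
\begin{equation}\label{ext}
\Z\big/\{\theta(\gamma):\theta\in H^1(E;\Z)\}.
\end{equation}
Let $S(\gamma)$ be the sum of their invariants, taken in the chamber of $\omega$ if $b^+=1$. The following form of the formula of \cite{MMS} will be proved in \S3.

\begin{thm}\label{linear}
For each finite set $\Gamma$ of primitive classes there is a $z\in H^1(T^3;\Z)$ such that $S(\gamma)=\pm z(\gamma)$ for all $\gamma\in\Gamma$.
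\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Lambda$ is nullhomologous, $H_2(E)\to H_2(X)$ is onto, so a form $\omega$ exists. There is also a $\theta\in H^1(E;\Z)$ with $\theta(\mu)=1$. Since $\lambda$ is nullhomologous, $\theta(\mu+n\lambda)=1$ and $b_1(X_0)=b_1(X)+1$. Surgery preserves the euler number and the signature, so $b^+(X_0)=b^+(X)+1\ge2$.

The $spin^c$ structures occurring in the hypothesis form a union of orbits under the dual of $\Lambda_0$. One of these orbits has nonzero total invariant. Let $\fs$ be its restriction to $E$. By adjunction its Chern classes vanish on $\Lambda_0$, and hence on $T^3$. Thus $S(\lambda)$ is a nonzero integer. By \eqref{ext}, $\fs$ has exactly one extension $\fs_n$ over $X_n$, and Theorem~\ref{linear} gives
\[ |\SW_{X_n}(\fs_n)|=|S(\mu+n\lambda)|\ge n\,|S(\lambda)|-|S(\mu)| . \]
When $b^+(X)=1$ we apply this to both $\omega$ and $-\omega$, and so obtain growth in both chambers.

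Let $m(X_n)$ be the maximum over $\ft$ of $|\SW_{X_n}(\ft)|$, where for $b^+=1$ we take the smaller of the two chamber values. It is finite, because a fixed generic metric and perturbation admit solutions for only finitely many $\ft$ with $d\ge0$. It is an invariant of the oriented manifold, and $m(X_n)\to\infty$. A manifold has only two orientations, so the theorem follows.
\end{proof}

\section{Opening the neck}

Fix a flat metric on $Y=\partial E$ and a metric on $E$ with a product collar. For a given $\gamma$, write $Y=(S^1\times\R^2)/\Z^2$, where $S^1$ is a geodesic in the class $\gamma$. Fill $S^1$ with a rotationally symmetric disk of nonnegative curvature having a product collar. This gives $T^2\times D^2$ a K\"ahler metric with $\Sc\ge0$ and $\Sc\not\equiv0$. Insert a neck $[-R,R]\times Y$ and cut it in the middle:
\[ E(\gamma)=W\cup_Y N,\quad W=E\cup([-R,0]\times Y),\quad N=([0,R]\times Y)\cup(T^2\times D^2). \]

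Choose $\chi:E\to[0,1]$ which vanishes near $\partial E$ and equals $1$ off the collar and on the support of $\omega$. Extend it by zero, and consider the equations
\begin{equation}\label{sw}
D_A\psi=0,\qquad F_A^+=\chi\,q(\psi)+r\omega^+ .
\end{equation}
On $E(\gamma)$ these compute the usual invariants. Indeed, deform $\chi$ linearly to $1$. Wherever the coefficient is less than $1$ we have $\Sc\ge0$ and $\omega=0$, so $|\psi|^2$ is subharmonic there. The usual maximum principle bound therefore holds throughout the deformation.

Choose a reference connection $A_0$ for $\fs$ on $W$ which is trivial on the neck, and let $F_0$ be its curvature. The number $\int F_0\wedge F_0$ determines $c_1^2$ for every extension of $\fs$. So all the extensions, for all $\gamma$, have the same dimension $d$. We may assume that $d$ is even and nonnegative.

On the neck the Dirac equation is $\nabla_t\psi+D_B\psi=0$, where $B$ is the restricted connection. For a harmonic $1$-form $b$ on $Y$, let $D_b$ be the Dirac operator of $d+ib$. By Fourier series, its least eigenvalue in absolute value is the distance from $[b]$ to $0$ in the torus
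\[ J=H^1(Y;\R)/2\pi H^1(Y;\Z). \]
Put $J_\gamma=\{[b]: b(\gamma)\equiv\pi \bmod 2\pi\}$. Choose $\delta>0$ so that the closed $2\delta$-ball about $0$ is embedded and misses $J_\gamma$ for all $\gamma\in\Gamma$. We let $\sigma$ denote the sign of $D_b$ on spinors, when $[b]\ne0$, and the sign of $*d$ on coexact $1$-forms. Subscripts $\pm$ denote components in its $\pm1$-eigenspaces.

Let $\ft$ extend $\fs$, and fix an identification $\ft|_W=\fs$. Since $H^2(N)\to H^2(Y)$ is injective, $\ft|_N$ has connections with $F=0$. The spin holonomy around the boundary of our disk is $-1$. Hence the harmonic boundary values of these connections fill a plane
\[ \Pi_\ft=\{b: b(\gamma)=\pi+2\pi j\} \]
lying over $J_\gamma$, and the integer $j$ represents the index of $\ft$ in \eqref{ext}. We take one of these connections as reference on $N$.

A configuration on $W$ is a pair $(A_0+ia,\psi)$ of class $L^6_1$ whose connection restricts on $Y$ to $d+i(b+c)$, with $b$ harmonic and $c$ coexact. Write $\phi=\psi|_Y$. Gauge transformations are of class $L^6_2$ and are harmonic on $Y$. We use the same notation with primes on $N$. For $0\le\tau\le1$, the \emph{$\tau$-problem} consists of \eqref{sw} on $W$ and on $N$, together with
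\begin{equation}\label{bc}
b=b',\qquad c-c'=\tau\,\sigma(c+c'),\qquad \phi-\phi'=\tau\,\sigma(\phi+\phi').
\end{equation}
Its gauge group consists of the pairs of gauge transformations which agree on $Y$. Writing $C=c+c'$, we work in the open set where $\psi\not\equiv0$ on $W$ and
\begin{equation}\label{small}
\operatorname{dist}([b],0)>\delta,\qquad \|C\|_\infty+\|\sigma C\|_\infty<\delta .
\end{equation}
The \emph{exterior problem} is obtained by putting $\tau=1$, $c'=0$, $\phi'=0$ and discarding $N$ and the equation $b=b'$. It is thus \eqref{sw} on $W$ with $c_-=0$ and $\phi_-=0$. It does not involve $\gamma$.

Apart from the restriction to an open set, the $0$-problem is the problem on the closed manifold. To see this, note that any configuration on $E(\gamma)$ can be made coclosed on $Y$ by a gauge transformation. Conversely, if the boundary values agree, a gauge transformation equal to $1$ on $Y$ removes the jump in the normal component of the connection. The result is of class $L^6_1$ on $E(\gamma)$, and it is unique up to gauge.

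We need two general facts. The first is linear. A Dirac-type operator with the Atiyah-Patodi-Singer boundary condition is Fredholm on $L^p_1$ and satisfies the elliptic estimate, and it and its adjoint are regular up to the boundary \cite{APS,Se}. For $d^*+d^+$ one may instead require that $a|_Y$ be coclosed and impose the spectral condition only on its coexact part \cite[Proposition 2]{Kh}. This is a statement about symbols, so it too holds in $L^p_1$ by \cite{Se}.

We arrange $d^*a=0$ and $d^*a'=0$ by solving Dirichlet problems. The exterior problem and the $1$-problem are then Fredholm. So is every $\tau$-problem: with $\epsilon=(1-\tau)/(1+\tau)$, the spinor condition in \eqref{bc} reads
\[ \phi_-=\epsilon\,\phi'_-,\qquad \phi'_+=\epsilon\,\phi_+ , \]
and likewise for $c$. On solutions of the linear interior equations, the right sides consist of the modes which decay along the neck toward the cut. They are therefore compact perturbations. In this gauge all solutions are smooth up to the boundary.

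The second fact is the formalism of the Euler class \cite[\S2]{Br}. A Fredholm section with oriented determinant line and compact zero set has a fundamental class, represented by the zeros of a small transverse perturbation. Homotopies with compact total zero set preserve this class. It is also unchanged if one first solves some of the equations, provided these are cut out transversely.

\begin{lem}\label{compact}
Fix $r$ large, and then $R$ large. Consider solutions of the $\tau$-problems or of the exterior problem which satisfy \eqref{small}.
\begin{enumerate}
\item[(a)] They have $\psi\not\equiv0$ on $W$ and $\|C\|_\infty+\|\sigma C\|_\infty\le\delta/2$. In the $\tau$-problems, $b\in\Pi_\ft$. These conclusions also hold for all solutions on $E(\gamma)$, which therefore satisfy \eqref{small}.
\item[(b)] For each $\ft$, the solutions of the $\tau$-problems, $0\le\tau\le1$, form a compact set modulo gauge. For the exterior problem, $[b]$ is a proper map from the moduli space to the complement of the closed $\delta$-ball in $J$.
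\end{enumerate}
\end{lem}

\begin{proof}
Integrals are over $W\sqcup N$, or over $W$ for the exterior problem. Until the last paragraph, $K$ denotes constants independent of $R$, $\tau$, $\gamma$, and $\ft$.

The K\"ahler form $\kappa$ of $N$ is closed and self-dual, and $d^+a'=0$. So $\int_Ya'\wedge\kappa=0$ by Stokes' theorem. Since $\kappa|_Y$ is a constant form with kernel $\gamma$, this says that $b'\in\Pi_\ft$.

By Stokes' theorem and \eqref{bc},
\begin{equation}\label{cs}
\int F\wedge F-\int F_0\wedge F_0=\la c,*dc\ra-\la c',*dc'\ra=\tau\la C,|{*d}|\,C\ra\ge0 .
\end{equation}
If $\psi\equiv0$ on $W$, then $F-r\omega$ is anti-self-dual, and so
\[ 0\ge\int(F-r\omega)^2\ge\int F_0^2-2r\int F_0\wedge\omega+r^2\int\omega^2 . \]
This is false for large $r$. Fix such an $r$.

The Weitzenb\"ock formula gives
\begin{equation}\label{wb}
\int|\nabla_A\psi|^2+\tfrac14\Sc\,|\psi|^2+\chi|q|^2+r\la\omega^+,q\ra=-\big(\la D_B\phi,\phi\ra-\la D_{B'}\phi',\phi'\ra\big).
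\end{equation}
Here $D_B=D_b+c\,\cdot$ and $D_{B'}=D_b+c'\cdot$, where the dot is Hermitian Clifford multiplication. Put $\Phi=\phi+\phi'$. By \eqref{bc}, the contribution of $D_b$ to the expression in parentheses is
\[ \operatorname{Re}\la D_b(\phi-\phi'),\Phi\ra=\tau\la|D_b|\Phi,\Phi\ra\ge\tau\delta\|\Phi\|^2 . \]
Since $c=\frac12(C+\tau\sigma C)$ and $c'=\frac12(C-\tau\sigma C)$, the remaining contribution is
\[ \tfrac\tau2\big(\operatorname{Re}\la C\cdot\sigma\Phi,\Phi\ra+\la(\sigma C)\cdot\phi,\phi\ra+\la(\sigma C)\cdot\phi',\phi'\ra\big). \]
Now $\|\phi\|^2+\|\phi'\|^2=\frac12(1+\tau^2)\|\Phi\|^2\le\|\Phi\|^2$, so by \eqref{small} this is at most $\frac12\tau\delta\|\Phi\|^2$ in absolute value. Thus the right side of \eqref{wb} is nonpositive. On the closed manifold it is zero, with no assumption of \eqref{small}.

The terms on the left of \eqref{wb} can be negative only where $\chi=1$, and there they are bounded below by $-K|q|\ge-\frac12|q|^2-K$. Hence
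\begin{equation}\label{energy}
\int|\nabla_A\psi|^2+\int\chi|q|^2+\int_N\Sc\,|\psi'|^2\le K .
\end{equation}
This bounds $\|F^+\|_2$, and then \eqref{cs} bounds $\|F\|_2^2=2\|F^+\|_2^2-\int F\wedge F$ by $K$.

On each half of the neck the connection is anti-self-dual, so its coexact part satisfies the linear equation $\dot c=-{*dc}$. Let $\nu$ be the least positive eigenvalue of $*d$. Comparing the values at $t=0$ with the curvature on the first and last unit segments of the neck gives
\[ \|c_+\|_\infty+\|c'_-\|_\infty\le Ke^{-\nu R}. \]
By \eqref{bc}, $C_+=2c_+/(1+\tau)$ and $C_-=2c'_-/(1+\tau)$. Taking $R$ large proves (a).

For (b), fix $R$ and take a sequence of solutions. In the exterior problem assume that $[b]$ stays in a compact set outside the closed $\delta$-ball. By \eqref{energy} and the inequalities of Kato and Poincar\'e, the spinors are bounded in $L^2$. The pointwise Weitzenb\"ock formula gives $\Delta|\psi|^2\le K|\psi|^2$, so the mean value inequality bounds $\psi$ uniformly on the support of $\chi$. Thus $F^+$ is bounded in $L^\infty$. By the computation in \eqref{cs}, the kernel of the linear problem for the connection consists of closed forms. It is $H^1(E(\gamma);\R)$ for every $\tau$, and $H^1(W;\R)$ for the exterior problem, and the gauge group acts on it cocompactly. The elliptic estimate now bounds the connections in $L^6_1$ modulo gauge, and then the spinors. Since $L^6_1\subset C^0$ is compact, the same estimate gives a subsequence converging in $L^6_1$. By (a), the limit lies in our open set.
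\end{proof}

At $\tau=1$ the conditions \eqref{bc} become $b=b'$, $c_-=0$, $\phi_-=0$, $c'_+=0$, and $\phi'_+=0$. The two sides are now coupled only through $b$.

\begin{lem}\label{cap}
At every solution of the $1$-problem, $F_{A'}=0$ and $\psi'=0$. The equations $d^+a'=0$, $c'_+=0$, $D_{A'}\psi'=0$, $\phi'_+=0$ are cut out transversely there.
\end{lem}

\begin{proof}
We have $\|da'\|^2=-\int_Nda'\wedge da'=\la c',*dc'\ra\le0$. So $da'=0$ and $c'=0$. Then
\[ \int_N|\nabla\psi'|^2+\tfrac14\Sc\,|\psi'|^2=\la D_b\phi',\phi'\ra\le0 . \]
Thus $\psi'$ is parallel and vanishes where $\Sc>0$, so it is zero. The same argument applies to negative spinors with the adjoint boundary condition, so the Dirac operator has no cokernel.

An element of the cokernel of $d^+$ is a closed self-dual form $\beta$ such that $\int_Ya'\wedge\beta=0$ whenever $a'|_Y$ is coclosed with $c'_+=0$. This means that $\beta|_Y=de$ for a coexact form $e=e_+$. Since $H^2(N)\to H^2(Y)$ is injective, $\beta$ is exact on $N$. Hence $\|\beta\|^2=\int_N\beta\wedge\beta=-\la e,*de\ra\le0$, and $\beta=0$.
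\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
By Lemma~\ref{compact}, the invariant of $\ft$ is the count for the $0$-problem, and this equals the count for the $1$-problem. By Lemma~\ref{cap} we may first solve the equations on $N$. Their solutions, modulo gauge transformations trivial on $Y$, are parametrized by $b'\in\Pi_\ft$. What remains is the exterior problem with the single constraint $b\in\Pi_\ft$, modulo the gauge transformations of $W$ which preserve this plane. By \eqref{ext}, the planes $\Pi_\ft$ represent each gauge orbit of planes over $J_\gamma$ exactly once. Summing over $\ft$ therefore gives the count for the exterior problem with the constraint $[b]\in J_\gamma$.

The signs in this sum are consistent. Up to compact terms, each linearization is the direct sum of a complex linear operator on spinors and a real operator on $1$-forms. The real operator depends on $\tau$ and $\gamma$, but not on the configuration or on $\ft$. Orienting its determinant line continuously in $\tau$ orients all the problems at once. At $\tau=0$ this is the standard convention for one homology orientation of $E(\gamma)$. The exterior problem is oriented in the same way, once and for all. At $\tau=1$ the two orientations, with $J_\gamma$ cooriented by $\gamma$, differ by a sign depending only on $\gamma$.

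The exterior problem has index $d+1$. Perturb it, cut it down by $U^{d/2}$, and remove the preimage of an open ball $B_0\subset J$ about $0$ whose radius is a generic number between $\delta$ and $2\delta$. By Lemma~\ref{compact}(b), we obtain a compact oriented $1$-manifold mapping to $J$, with its boundary mapping into $\overline B_0$. It defines a class
\[ z\in H_1(J,\overline B_0;\Z)=H_1(J;\Z)=H^1(Y;\Z) \]
which is independent of $\gamma\in\Gamma$. Each $J_\gamma$ misses $\overline B_0$, and its intersection number with $z$ is $z(\gamma)$. Hence $S(\gamma)=\pm z(\gamma)$.
\end{proof}

\section{Exotic copies of $\CPC$}

We glue together three manifolds $Z_i=M_i\times S^1$. Each contains two tori of square $0$ which meet once positively: a torus $f_i\subset M_i\times\{1\}$ with generators $x_i,y_i$, and a torus $s_i=t_i\times S^1$ with generators $t_i,z_i$.

For $i=1,2$, let $M_i$ be the torus bundle with trefoil monodromy, $f_i$ a fiber, and $t_i$ a section. The exterior $Q_i$ of $f_i\cup s_i$ is a bundle whose base and fiber are punctured tori. With base point on the corner torus of its boundary, $\pi_1(Q_i)$ is generated by $x_i,y_i,t_i,z_i$, and
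\begin{equation}\label{rel}
t_iy_it_i^{-1}=y_ix_i,\qquad t_ix_it_i^{-1}=y_i^{-1},\qquad [z_i,x_i]=[z_i,y_i]=1 .
\end{equation}
Form the fiber sum $V$ of $Z_1$ and $Z_2$ along $s_1$ and $f_2$, using product framings and setting $(t_1,z_1)=(x_2,y_2)$. The tori $f_1$ and $s_2$ join to form a genus $2$ surface $F$ of square $0$ with exterior $Q_1\cup Q_2$. Its pushoff has standard generators $x_1,y_1,t_2,z_2$.

Let $M_3$ be $(0,1,\rho)$-surgery on the Borromean rings $L_1\cup L_2\cup L_3$. Each component bounds a punctured torus missing the other two. Let $f_3$ be the capped-off surface for $L_1$, and let $t_3$ be the core of the surgery on $L_1$. For $\rho=\infty$ or $1/n$, the manifold $M_3$ is $0$-surgery on a knot in $S^3$, so $t_3$ normally generates its fundamental group. For $\rho=\infty$ this knot is trivial. For $\rho=0$ or $1$, it is a torus bundle with fiber $f_3$ and section $t_3$. Indeed, $(0,0,0)$-surgery is $T^3$, and changing the second or third coefficient to $1$ inserts a Dehn twist in the monodromy.

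Resolve the double point of $f_3\cup s_3$ and blow up twice. This gives a genus $2$ surface $G$ of square $0$ in $Z_3\#2\CPb$. An exceptional sphere meets $G$ once, so the exterior of $G$ has fundamental group $\pi_1(Z_3)$. Form the fiber sum with $V$ along $F$ and $G$, setting
\[ (x_1,y_1,t_2,z_2)=(t_3,z_3,x_3,y_3). \]
Call the result $X$, $X_0$, or $X_n$ according as $\rho=\infty$, $0$, or $1/n$. Then $X_0$ and $X_n$ are the surgeries of \S2 on $\Lambda=L_3\times S^1\subset X$, with $\lambda$ the longitude of $L_3$. All these manifolds have euler number $6$ and signature $-2$. For $\rho=0,1$ the $Z_i$ carry Thurston's symplectic forms, for which $f_i$ and $s_i$ are symplectic. So $X_0$ and $X_1$ are symplectic by \cite{G}.

\begin{thm}[cf.\ {\cite[Theorems 2 and 3]{FPS}}]\label{exotic}
The manifolds $X_n$, $n\ge1$, are homeomorphic to $\CPC$, minimal, and pairwise nondiffeomorphic. In particular, none is diffeomorphic to $\CPC$. The manifold $X_1$ is symplectic and irreducible.
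\end{thm}

\begin{proof}
Let $\rho=\infty$ or $1/n$. By van Kampen's theorem, the fundamental group is generated by the images of $\pi_1(Q_1)$, $\pi_1(Q_2)$, and $\pi_1(Z_3)$. As in \cite{FPS}, we chase one commutation relation. The element $y_1=z_3$ commutes with $x_3=t_2$ and with $z_1=y_2$. By \eqref{rel} it then commutes with $x_2=t_1$, and \eqref{rel} gives $x_1=y_1=1$. These elements are $t_3$ and $z_3$, so the image of $\pi_1(Z_3)$ is trivial. In particular $t_2=z_2=1$, and \eqref{rel} gives $x_2=y_2=1$. Thus $X$ and the $X_n$ are simply connected. Their signature forces an odd form, so they are homeomorphic to $\CPC$ by Freedman's theorem \cite{F}.

Let $\Sigma_1$ be a pushoff of $F$. Parallel copies of $f_3$ and $s_3$ each meet $G$ once, and two disjoint parallel copies of $s_1$ in $V$ each meet $F$ once. Joining them in pairs gives surfaces $\Sigma_2$ and $\Sigma_3$. The three $\Sigma_j$ have genus $2$ and square $0$, and any two have intersection number $1$. Their span has signature $(1,2)$, so its orthogonal complement is negative definite. The torus $\Lambda$ has square $0$ and misses them all, so it is nullhomologous. The punctured torus bounded by $L_3$, placed at a level of $S^1$ other than $1$, shows that $\lambda$ is nullhomologous in the exterior of $\Lambda$. It caps off to a torus $T\subset X_0$ of square $0$ with $T\cdot\Lambda_0=\pm1$.

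On $X$ and $X_n$, a characteristic class $k$ with $d\ge0$ has $k^2\ge6$. So the chamber of the zero perturbation is independent of the metric, and we use this chamber. If $k$ is basic, adjunction gives $p_j=k\cdot\Sigma_j\in\{0,\pm2\}$. The projection of $k$ to the span of the $\Sigma_j$ has square
\[ \tfrac12(p_1+p_2+p_3)^2-(p_1^2+p_2^2+p_3^2). \]
This equals $6$ if $p_1=p_2=p_3=\pm2$ and is nonpositive otherwise. Hence the only possible basic classes are $\pm(\Sigma_1+\Sigma_2+\Sigma_3)$. In $X$ the knot is trivial, so the copy of $f_3$ in $\Sigma_2$ can be replaced by a sphere without changing the intersection numbers. Adjunction then gives $p_2=0$, and $X$ has no basic classes.

Since $b^+(X_0)=2$, the canonical $spin^c$ structure of $X_0$ has invariant $\pm1$ by Taubes' theorem \cite{T}. Let $\fs$ be its restriction to the exterior of $\Lambda$. Adjunction for $T$ shows that no other extension of $\fs$ over $X_0$ is basic, so $S(\lambda)=\pm1$. Choose the sign of $\omega$ so that $\int F_0\wedge\omega<0$. The chamber of $\omega$ is then the chamber of the zero perturbation, on $X$ and on every $X_n$. So $S(\mu)=0$, and Theorem~\ref{linear} gives $S(\mu+n\lambda)=\pm n$. Thus $X_n$ has exactly two basic classes $\pm k$, with invariants of absolute value $n$. This distinguishes the $X_n$.

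If $e$ were the class of a $(-1)$-sphere, a diffeomorphism would induce the reflection in $e$, and so $k+2(k\cdot e)e=\pm k$. Since $k\cdot e$ is odd, $k$ would be a multiple of $e$, contradicting $k^2=6$. So $X_n$ is minimal. Finally, a simply connected minimal symplectic $4$-manifold is irreducible \cite{HK}.
\end{proof}

\end{document}
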